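\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\defin}[1]{\emph{#1}}
\newcommand{\ch}{\mathsf{ch}}

\title{\MakeUppercase{A short proof that 1-planar graphs have unbounded basis number}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \defin{basis number} $b(G)$ of a graph $G$ is the least $k$ for which some basis of the cycle space of $G$ uses no edge more than $k$ times. Bazargani, Biedl, Bose, Maheshwari and Miraftab proved that it is unbounded on 1-planar graphs, and even on IC-planar graphs of maximum degree~3. We give a short proof from first principles. The graph is grown from a cycle by repeatedly attaching a path with three edges, and is then subdivided at its crossings. The proof needs neither Schmeichel's theorem on general graphs nor the existence of regular graphs of large girth.
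\end{abstract}

\section{Introduction}

The Eulerian subgraphs of a graph form a vector space over $\mathbb{F}_2$, its cycle space. (Section~\ref{sec:prelim} has the definitions.) MacLane~\cite{maclane} showed that planarity is equivalent to this space having a basis that uses no edge more than twice. Schmeichel~\cite{schmeichel} defined the basis number by allowing $k$ uses in place of two, and proved that no single $k$ serves for all graphs. The basis number is now known to be bounded in terms of the genus~\cite{lm}, the pathwidth~\cite{mmy}, or the size of an excluded minor~\cite{gg}. It is $O(\log n)$ for every graph on $n$ vertices~\cite{knauer}.

Bazargani, Biedl, Bose, Maheshwari and Miraftab~\cite[Theorem~4.1]{bbbmm} showed that one crossing per edge is enough to make the basis number unbounded, even if the maximum degree is~3 and no two crossings share an endpoint. They take a graph supplied by Schmeichel's theorem, split its vertices and subdivide its edges. Lemmas on contraction and subdivision then show that the basis number has not dropped.

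The shortest earlier route that we know of starts from a cubic graph of large girth. Such a graph has large basis number by a double count of Banks and Schmeichel~\cite{bs}, as noted in~\cite{gg,knauer}, and it only remains to subdivide it. Here most of the work lies in showing that the cubic graph exists. Erd\H{o}s and Sachs~\cite{es} did this with an extremal argument and exchanges of edges. Other constructions use groups or covering graphs (see the survey~\cite{biggs}), or a random process~\cite{ls}.

In this paper we prove the full theorem without such an existence result. We start from a familiar idea, which goes back at least to~\cite{es}: joining two distant vertices creates no short cycle. Closest to our construction are the greedy processes that join distant vertices of degree~2 by an edge. These use up their vertices of degree~2 and may get stuck. One must then repair the graph~\cite{es}, show that getting stuck is unlikely~\cite{ls}, or bound the number of vertices left over~\cite[Lemma~10]{bbpsz}.

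Our one change is to join the two vertices by a \emph{path with three edges}. This uses up two vertices of degree~2 and creates two new ones, so the process can never get stuck and there is no final state to analyse. Each step adds three edges and one dimension to the cycle space, and a fixed ratio of this kind is all that the double count requires. The double count itself is that of~\cite{bs}, and the idea of separating crossings by subdivision is taken from~\cite{bbbmm}. We prove both in the form that we need.

Section~\ref{sec:operations} describes the two graph operations, Section~\ref{sec:1planar} proves the theorem, and Section~\ref{sec:conclusion} lists two questions. The upper bounds of~\cite{bbbmm} for special classes of 1-planar graphs are separate results and are not revisited here.

\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and simple, and standard terms are as in~\cite{diestel}. The \defin{girth} of a graph is the length of a shortest cycle.

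\paragraph{Cycle space.}
We identify subgraphs of $G=(V,E)$ with their edge sets, and call a subgraph \defin{Eulerian} if all its degrees are even. With symmetric difference as addition, these subgraphs form the \defin{cycle space} $\mathcal{C}(G)$. Every non-empty Eulerian subgraph contains a cycle, since a forest with an edge has a leaf. If $G$ is connected, then
\begin{equation}\label{eq:dim}
  \dim\mathcal{C}(G)\geq |E|-|V|+1 .
\end{equation}
Indeed, each of the $|E|-|V|+1$ edges outside a spanning tree closes a cycle with the tree. These cycles are independent because each has an edge that lies in none of the others.

\paragraph{Basis number.}
Given a basis $\mathcal{B}$ of $\mathcal{C}(G)$, the \defin{charge} $\ch(e)$ of an edge $e$ counts the members of $\mathcal{B}$ containing $e$. The \defin{basis number} $b(G)$ is the minimum, over all bases, of the largest charge.

\paragraph{1-planar and IC-planar graphs.}
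In a drawing, edges cross only at interior points, no three edges cross at one point, and adjacent edges do not cross. A graph is \defin{1-planar} if it has such a drawing with at most one crossing on each edge. The \defin{endpoints of a crossing} are the four ends of its two edges. The graph is \defin{IC-planar} if, in some 1-planar drawing, no vertex is an endpoint of two crossings.

\section{Two operations}
\label{sec:operations}

To \defin{attach an ear} at distinct vertices $u$ and $v$ is to add a path $u\text{-}x\text{-}y\text{-}v$, where $x$ and $y$ are new vertices; see Figure~\ref{fig:ops}(a). We use this operation while maintaining the following property.

\begin{defn}
Let $g\geq 2$ be an integer. A connected graph is \defin{$g$-good} if it has maximum degree at most~3, girth at least $g$, and exactly $2^g$ vertices of degree~2.
\end{defn}

For example, the cycle of length $2^g$ is $g$-good.

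\begin{lem}\label{lem:ear}
To every $g$-good graph one can attach an ear so that the result is $g$-good.
\end{lem}

\begin{proof}
Let $u$ be a vertex of degree~2. A path starting at $u$ has at most two choices at each step, so at most $1+2+\dots+2^{g-1}<2^g$ vertices are at distance less than $g$ from $u$. Hence some vertex $v$ of degree~2 is at distance at least $g$ from $u$. Attach an ear $u\text{-}x\text{-}y\text{-}v$. The graph stays connected. Every new cycle consists of the ear and an old path from $u$ to $v$, so it is longer than $g$. Finally, $u$ and $v$ now have degree~3, and $x$ and $y$ replace them as vertices of degree~2.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  old/.style={circle,fill=black,inner sep=1.7pt},
  new/.style={circle,draw,fill=white,inner sep=1.7pt}]
  \fill[gray!20] (0,-0.2) ellipse (2.2 and 0.65);
  \node[old,label=left:$u$] (u) at (-1.5,-0.2) {};
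  \node[old,label=right:$v$] (v) at (1.5,-0.2) {};
  \node[new,label=above:$x$] (x) at (-0.6,0.9) {};
  \node[new,label=above:$y$] (y) at (0.6,0.9) {};
  \draw[thick] (u)--(x)--(y)--(v);
  \node at (0,-0.2) {\small distance $\geq g$};
  \node at (0,-1.35) {(a)};
  \begin{scope}[xshift=6cm,yshift=0.2cm]
    \draw[dashed] (0,0) circle (0.707);
    \draw[thick] (-1,-1)--(1,1) (-1,1)--(1,-1);
    \node[new] at (0.5,0.5) {};
    \node[new] at (-0.5,0.5) {};
    \node[new] at (0.5,-0.5) {};
    \node[new] at (-0.5,-0.5) {};
    \node at (0,-1.55) {(b)};
  \end{scope}
\end{tikzpicture}
\caption{(a) Attaching an ear. (b) Giving a crossing four endpoints of its own. New vertices are white.}
\label{fig:ops}
\end{figure}

The second operation is subdivision, used as in~\cite{bbbmm}.

\begin{lem}\label{lem:draw}
Every graph has an IC-planar subdivision.
\end{lem}

\begin{proof}
Draw the graph with straight edges on generic points, so that no three vertices are collinear and no three edges cross at one point. Around the crossings choose pairwise disjoint small discs, each containing no vertex and meeting only the two edges that cross at its centre. Subdivide these edges at the four points where they meet the boundary of the disc; see Figure~\ref{fig:ops}(b). The crossed edges are now the two diameters in each disc. Each of them is crossed once, and each crossing has four distinct endpoints that belong to no other crossing.
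\end{proof}

\section{The basis number of IC-planar graphs}
\label{sec:1planar}

\begin{thm}[Bazargani et al.~\cite{bbbmm}]\label{thm:main}
For every integer $\ell\geq1$ there is an IC-planar, and hence 1-planar, graph $G$ with maximum degree~$3$ and $b(G)>\ell$.
\end{thm}

\begin{proof}
Put $g=4\ell$ and $N=2^g$. Start from the cycle of length $N$ and apply Lemma~\ref{lem:ear} exactly $N$ times. This gives a connected graph $H$ with $3N$ vertices, $4N$ edges, maximum degree~3 and girth at least $4\ell$. By Lemma~\ref{lem:draw}, $H$ has an IC-planar subdivision $G$, which also has maximum degree~3.

Each of the $4N$ edges of $H$ has become a path in $G$. \emph{Mark} one edge on each of these paths. A cycle of $G$ is a subdivided cycle of $H$, so it has at least $4\ell$ marked edges.

Let $\mathcal{B}$ be any basis of $\mathcal{C}(G)$. Subdividing does not change $|E|-|V|$, so $|\mathcal{B}|>4N-3N=N$ by~\eqref{eq:dim}. Every member of $\mathcal{B}$ contains a cycle, and therefore
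\[
  \sum_{e\text{ marked}}\ch(e)\;\geq\;4\ell\,|\mathcal{B}|\;>\;4N\ell .
\]
Thus one of the $4N$ marked edges has charge greater than $\ell$.
\end{proof}

The same graphs also give the right order of growth.

\begin{cor}\label{cor:log}
For every $n\geq2^{13}$ there is an IC-planar graph $G$ with $n$ vertices, maximum degree~$3$ and $b(G)>(\log_2 n-5)/8$.
\end{cor}

\begin{proof}
Run the proof above with $\ell=\lfloor(\log_2 n-5)/8\rfloor\geq1$. Two straight edges cross at most once, so $G$ has at most $3N+4\binom{4N}{2}<32N^2=2^{8\ell+5}\leq n$ vertices. Subdivide uncrossed edges, such as those at a vertex of degree~3, until there are exactly $n$ vertices. The result is still an IC-planar subdivision of $H$, so the same count shows that its basis number is at least $\ell+1$.
\end{proof}

This is best possible up to a constant factor, since Knauer~\cite[Theorem~1.1]{knauer} proved that $b(G)\leq C\log n$ for every graph $G$ on $n\geq2$ vertices, where $C$ is an absolute constant. A logarithmic lower bound can also be obtained by subdividing the known cubic graphs of logarithmic girth. The point of Corollary~\ref{cor:log} is that they are not needed for this either.

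\section{Conclusion}
\label{sec:conclusion}

We have seen that a cycle of length $16^\ell$, with $16^\ell$ ears attached greedily, has an IC-planar subdivision of basis number greater than $\ell$. The argument does not settle the following questions.
\begin{itemize}
  \item What is the best constant that can replace $1/8$ in Corollary~\ref{cor:log} for large $n$? We made no attempt to optimize it.
  \item Both of our operations create vertices of degree~2. Is the basis number bounded on 3-connected IC-planar graphs? This is a variant of the question on connectivity in~\cite{bbbmm}.
\end{itemize}

\end{document}
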